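\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[The Borg--Levinson theorem without eigenvalues]
{The Borg--Levinson Theorem without Eigenvalues:\\
Recovery of a potential from the boundary traces of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract:} We consider the Dirichlet Schr\"odinger operator with a bounded real potential in a smooth bounded domain of $\R^n$, $n\geq 2$. The multidimensional Borg--Levinson theorem recovers the potential from the eigenvalues and the normal derivatives of the normalized eigenfunctions. We prove that the eigenvalues are not needed: the normal derivatives alone determine the potential up to an additive constant. It is even enough to know them up to a square summable error. The latter statement is false for $n=1$, and for $n=2$ the exponent of summability is optimal. The proof computes the unknown eigenvalue shifts in two ways, with Gaussian beams that cross the domain and with solutions confined to a boundary layer.

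\medskip
\noindent{\bf Keywords:} Borg--Levinson theorem, boundary spectral data, Gaussian beams, inverse problems.

\section*{Introduction}

This paper concerns the inverse boundary spectral problem for the Schr\"odinger operator. Let $\Omega\subset\R^n$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. For a real potential $V\in L^\infty(\Omega)$, let $(\varphi_j)_{j\geq1}$ be an orthonormal basis of Dirichlet eigenfunctions,
\begin{equation}\label{eig}
(-\Delta+V)\varphi_j=\lambda_j\varphi_j,\qquad \varphi_j|_{\p\Omega}=0,\qquad \psi_j:=\p_\nu\varphi_j|_{\p\Omega}.
\end{equation}
The pairs $(\lambda_j,\psi_j)$ are called the boundary spectral data, and we call $\psi_j$ the traces. We ask whether the traces alone determine $V$. Physically, the shapes of the modes are recorded on the boundary, while their frequencies are not measured. Adding a constant to $V$ does not change the traces, so this constant cannot be recovered.

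The work has two parts. The first deals with one operator and describes how its traces interact with Gaussian beams and with wave packets on the boundary. The second compares two operators and solves the inverse problem.

The subject goes back to Borg \cite{Bo} and Levinson \cite{Le} in one dimension. In higher dimensions, Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No} proved that the full boundary spectral data determine the potential. The boundary control method \cite{Be,BK} extends this to unknown metrics, and to data on a part of the boundary, see \cite{KK,KMO}.

Much of the later work asks how much of the data can be discarded. Isozaki \cite{Is} showed that finitely many pairs may be omitted, and Choulli and Stefanov \cite{CS} that sufficiently precise asymptotics suffice. The result closest to ours is due to Kavian, Kian and Soccorsi \cite{KKS}. They proved that two bounded potentials with data $(\lambda_j,\psi_j)$ and $(\mu_j,\tilde\psi_j)$ coincide if
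\begin{equation}\label{kks}
\lim_{j\to\infty}(\mu_j-\lambda_j)=0\qquad\hbox{and}\qquad
\sum_{j}\|\tilde\psi_j-\psi_j\|^2_{L^2(\p\Omega)}<\infty.
\end{equation}
For asymptotic data on manifolds, see \cite{BCDKS}. In the opposite direction, Kurylev, Lassas and Weder \cite{KLW} dispense with the traces by using the eigenvalues of a family of Robin problems. Inverse nodal problems \cite{HM} do not use eigenvalues, but their data are taken inside the domain. As far as we know, every uniqueness theorem based on boundary spectral data assumes that the eigenvalues are known, at least asymptotically.

The reason is that these proofs pass through the Dirichlet-to-Neumann map or its time domain counterpart, and the eigenvalues are the poles of this map. Without the first condition in (\ref{kks}), the min--max principle says only that the shifts $b_j=\mu_j-\lambda_j$ are bounded. Shifts of this size affect the high energy asymptotics of the Dirichlet-to-Neumann map at the same order as the difference of the potentials does.

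We therefore treat the shifts as a second unknown and compute them twice. On the eigenfunctions excited by a beam along a chord of $\Omega$, the shift is asymptotically the mean of the difference of the potentials over the chord. On the other hand, solutions in a thin boundary layer show that the shift does not depend on the tangential momentum with which the beam enters. The two answers are compatible only if all chords have the same mean.

The tools are classical: Rellich's identity \cite{Re}, Gaussian beams \cite{Ra}, which were applied to boundary spectral data in \cite{KK}, and oscillating boundary values of the kind used in boundary determination \cite{KV,Br}. As in \cite{Is}, the potential is finally recovered from a high energy limit.

Our results are as follows.
\begin{enumerate}
\item For $n\geq2$, the second condition in (\ref{kks}) alone implies that two bounded potentials differ by a constant (Theorem \ref{main}).
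\item For Lipschitz potentials, the traces determine the potential up to a constant even when their order is unknown (Corollary \ref{unordered}).
\item The first result fails for $n=1$. For $n=2$, in the form stated in Theorem \ref{main}, it fails if the exponent $2$ in (\ref{kks}) is replaced by any larger one (Proposition \ref{sharp}).
\end{enumerate}
We use the whole boundary and the Euclidean metric throughout. Partial data and unknown metrics are not treated.

\section{Traces of Dirichlet eigenfunctions}

In this chapter we fix a potential $V\geq1$ and collect what is needed about the operator $H=-\Delta+V$ with the domain $\D=H^2(\Omega)\cap H^1_0(\Omega)$. The main statements are Lemma \ref{transport} on beams and Lemma \ref{weyl} on the spectral distribution of boundary wave packets.

We write $\la\cdot,\cdot\ra$, $\|\cdot\|$ for the inner product and the norm in $L^2(\Omega)$, and $\la\cdot,\cdot\ra_\p$, $\|\cdot\|_\p$ for those in $L^2(\p\Omega)$. Inner products are linear in the first argument. We set $k_j=\sqrt{\lambda_j}\geq 1$.

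\subsection{Spectral clusters}

\begin{lemma}\label{rellich}
Let $w\in\D$, $k\geq1$ and $r=(\Delta+k^2)w$. Then, with $C$ depending only on $\Omega$,
\begin{eqnarray}
\|\p_\nu w\|_\p&\leq& C(k\|w\|+\|r\|),\label{upper}\\
k\|w\|&\leq& C(\|\p_\nu w\|_\p+\|r\|).\label{lower}
\end{eqnarray}
\end{lemma}

{\em Proof:} For a smooth real vector field $X$, integration by parts gives Rellich's identity
\begin{multline*}
\int_{\p\Omega}(X\cdot\nu)|\p_\nu w|^2dS=2\re\la r,X\cdot\nabla w\ra\\
+\int_\Omega\Big(2\re\sum_{i,l}\p_iX_l\,\p_iw\,\p_l\overline w-({\rm div}\,X)(|\nabla w|^2-k^2|w|^2)\Big)dx.
\end{multline*}
We also have
\begin{equation}\label{grad}
\|\nabla w\|^2=k^2\|w\|^2-\re\la r,w\ra,
\end{equation}
so that $\|\nabla w\|\leq k\|w\|+\|r\|$. Choosing $X=\nu$ on $\p\Omega$ proves (\ref{upper}). The choice $X(x)=x$ gives
\begin{equation}\label{virial}
\int_{\p\Omega}(x\cdot\nu)|\p_\nu w|^2dS=2\|\nabla w\|^2+2\re\la r,x\cdot\nabla w\ra+n\re\la r,w\ra .
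\end{equation}
By the Poincar\'e inequality, $\|w\|+\|\nabla w\|\leq C(\|\p_\nu w\|_\p+\|r\|)$. Now (\ref{lower}) follows from (\ref{grad}).
\hfill$\Box$

\medskip
For a bounded interval $I$, let $\Pi_I$ be the orthogonal projection onto the span of the $\varphi_j$ with $k_j\in I$. Define
\[
T_If=\sum_{k_j\in I}\la f,\psi_j\ra_\p\,\varphi_j,\qquad f\in L^2(\p\Omega).
\]
Thus $T_I$ is the adjoint of $u\mapsto\p_\nu\Pi_Iu$. If $|I|\leq1$, $k\in\overline I$ and $k\geq1$, then
\begin{equation}\label{window}
\|(H-k^2)\Pi_I\|\leq 3k|I|,\qquad \|T_I\|\leq Ck,
\end{equation}
where the second bound follows from the first and (\ref{upper}). In particular,
\begin{equation}\label{cluster}
\sum_{s\leq k_j<s+1}|\la f,\psi_j\ra_\p|^2\leq C(1+s)^2\|f\|_\p^2,\qquad s\geq0 .
\end{equation}
Cluster bounds of this kind are known, see \cite{BH,Xu}.

\subsection{Chords and Gaussian beams}\label{sec beams}

Let $x_0\in\p\Omega$, and let $\omega$ be a unit vector with $\omega\cdot\nu(x_0)<0$. Denote by $x_1=x_0+\ell\omega$, $\ell>0$, the first point where the ray returns to $\p\Omega$. We call $(x_0,\omega)$ a {\em chord} if $\omega\cdot\nu(x_1)>0$.

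The set $\C$ of chords is open. By Sard's theorem applied to $x\mapsto(x-x_0)/|x-x_0|$, for every $x_0$ almost every inward direction gives a chord. The map $(x_0,\omega)\mapsto(x_0,x_1)$ is a diffeomorphism of $\C$ onto an open subset of $\p\Omega\times\p\Omega$, and this subset is symmetric under exchange of the endpoints.

Fix a chord and write $x=x_0+t\omega+y$ with $y\in\omega^\perp$. For small $\delta>0$, the chord lies in a tube
\[
\{|y|<\delta,\ t_0(y)<t<t_1(y)\}\subset\Omega,\qquad t_0(0)=0,\quad t_1(0)=\ell,
\]
whose two ends are smooth graphs contained in $\p\Omega$. We take $\delta$ so small that, in the range of $t$ that occurs in the tube, $x_0+t\omega\in\Omega$ only for $0<t<\ell$.

Let $\kappa>0$, and let $a(t,Y)$ solve
\[
2i\kappa\,\p_ta+\Delta_Ya=0\quad\hbox{on }\R\times\omega^\perp,\qquad a(0,\cdot)\in C_0^\infty(\omega^\perp).
\]
Then $a$ and its derivatives decay rapidly in $Y$, locally uniformly in $t$, and the $L^2$ norm of $a(t,\cdot)$ is constant. Let $\chi\in C_0^\infty(\{|y|<\delta\})$ equal one near $0$, with $0\leq\chi\leq1$. For a fixed $s\in[0,1]$ and a large parameter $K$, define
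\begin{equation}\label{beam}
v=K^{(n-1)/4}e^{ikt}a(t,\sqrt K y)\chi(y),\qquad k=\kappa K+s,
\end{equation}
in the tube, and $v=0$ in the rest of $\Omega$. Then $v\in C^\infty(\overline\Omega)$, and in the tube
\[
(\Delta+k^2)v=K^{(n-1)/4}e^{ikt}\chi\,(2is\p_ta+\p_t^2a)+O(K^{-\infty}).
\]
Consequently, for functions $g\in L^2(\R)$ of the variable $t$,
\begin{equation}\label{beam bounds}
\|v\|+\|v\|_\p+\|(\Delta+k^2)v\|\leq C,\qquad \|gv\|\leq C\|g\|_{L^2(\R)},
\end{equation}
with $C$ independent of $K$ and $s$. We write $v|_{\p\Omega}=f^0+f^1$, where $f^0$ and $f^1$ are supported on the ends through $x_0$ and $x_1$, respectively.

The next lemma says that, in a narrow spectral window, only the integral of the longitudinal profile of a beam matters.

\begin{lemma}\label{transport}
Let $I=[k,k+\e)$ with $0<\e\leq1$, and let $A=(2ik)^{-1}T_If^0$. For every $g\in L^2(0,\ell)$, extended by zero,
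\[
\limsup_{K\to\infty}\Big\|\Pi_I(gv)-\Big(\int_0^\ell g\,dt\Big)A\Big\|\leq C\e\|g\|_{L^2},
\]
where $C$ is independent of $\e$, $s$ and $g$.
\end{lemma}

{\em Proof:} By (\ref{window}) and (\ref{beam bounds}), both terms are bounded by $C\|g\|_{L^2}$ uniformly in $K$. We may thus assume that $g\in C_0^\infty(0,\ell)$. Put $m(t)=-\int_t^\ell g$. Green's formula, applied to $mv$ and each $\varphi_j$, gives
\[
(H-k^2)\Pi_I(mv)=\Pi_I(-\Delta-k^2+V)(mv)-T_I(mv|_{\p\Omega}).
\]
Here $(\Delta+k^2)(mv)=2ikgv+O(1)$ in $L^2(\Omega)$. Since $f^0$ and $f^1$ concentrate at $x_0$ and $x_1$, and $m(\ell)=0$, we have $mv|_{\p\Omega}=m(0)f^0+o(1)$ in $L^2(\p\Omega)$. Dividing by $2ik$ and using (\ref{window}), we obtain
\[
\|\Pi_I(gv)+m(0)A\|\leq\tfrac32\e\|mv\|+o(1)\leq C\e\|g\|_{L^2}+o(1).
\]
As $m(0)=-\int_0^\ell g$, this is the claim.
\hfill$\Box$

\subsection{Wave packets on the boundary}

Fix a real radial function $p\in C_0^\infty(\R^n)$ with $\int_{\R^{n-1}}p(Z,0)^2dZ=1$. For $x_0\in\p\Omega$ and $\xi\in T_{x_0}\p\Omega$, let
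\begin{equation}\label{packet}
f_K(x)=K^{(n-1)/4}p\big(\sqrt K(x-x_0)\big)e^{iK\xi\cdot(x-x_0)},\qquad x\in\p\Omega .
\end{equation}
Then $\|f_K\|_\p\to1$ as $K\to\infty$. With each $\eta>0$ we associate
\begin{equation}\label{direction}
\kappa=\sqrt{|\xi|^2+\eta^2},\qquad\omega=\frac{\xi-\eta\nu(x_0)}{\kappa}.
\end{equation}
The same packet can be continued into $\Omega$ in two ways. The first continuation is a beam.

\begin{lemma}\label{match}
Assume that (\ref{direction}) defines a chord. Then $a$ in (\ref{beam}) can be chosen so that $\|f^0-f_K\|_\p\to0$ for every $s\in[0,1]$.
\end{lemma}

{\em Proof:} Near $x_0$, the boundary is given by $x=x_0+X+h(X)\nu(x_0)$ with $X\in T_{x_0}\p\Omega$. Here $h(X)=h_2(X)+O(|X|^3)$ for a quadratic form $h_2$. On the boundary,
\[
kt=K\xi\cdot X-K\eta h(X)+st.
\]
As $\eta>0$, the orthogonal projection $P:T_{x_0}\p\Omega\to\omega^\perp$ is an isomorphism. Define $a(0,PZ)=p(Z)e^{i\eta h_2(Z)}$. Divide $f^0$ and $f_K$ by $K^{(n-1)/4}e^{iK\xi\cdot X}$ and put $X=Z/\sqrt K$. Both functions then converge pointwise to $p(Z)$, and both have a rapidly decreasing majorant independent of $K$. Dominated convergence completes the proof.
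\hfill$\Box$

\medskip
The second continuation is a boundary layer. Let $d(x)$ be the distance from $x$ to $\p\Omega$ and $\pi(x)$ the nearest boundary point. Let $\chi_0\geq 0$ be a smooth cut-off function of $d$, equal to one near $0$ and supported in a collar where $d$ and $\pi$ are smooth. For $\zeta>0$, set
\begin{equation}\label{layer}
\hat u(x)=f_K(\pi(x))e^{-K\zeta d(x)}\chi_0(d(x)).
\end{equation}
It will be essential that {\em $|\hat u|$ does not depend on $\xi$}. The following lemma is proved in the Appendix.

\begin{lemma}\label{layer lemma}
Let $\sigma>0$ and $\zeta=\sqrt{|\xi|^2+\sigma}$. Let $u$ solve $(-\Delta+V+\sigma K^2)u=0$ with $u|_{\p\Omega}=f_K$. Then
\[
\|u-\hat u\|=O(K^{-1}),\qquad K\|\hat u\|^2\to\frac1{2\zeta}.
\]
\end{lemma}

For $z\leq0$ and $f\in C^\infty(\p\Omega)$, the solution of $(-\Delta+V-z)u=0$, $u|_{\p\Omega}=f$, satisfies $\la u,\varphi_j\ra=-\la f,\psi_j\ra_\p/(\lambda_j-z)$ by Green's formula. Hence
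\begin{equation}\label{parseval}
\|u\|^2=\sum_j\frac{|\la f,\psi_j\ra_\p|^2}{(\lambda_j-z)^2}.
\end{equation}

We shall also use the uniqueness theorem for the Stieltjes transform. If $\rho$ is a real measure on $[0,\infty)$ with $\int(1+t)^{-2}d|\rho|<\infty$, and $\int(t+\sigma)^{-2}d\rho(t)=0$ for all large $\sigma$, then $\rho=0$.

\begin{lemma}\label{weyl}
Let $c_j=\la f_K,\psi_j\ra_\p$. If $G$ is continuous on $[0,\infty)$ and $|G(\kappa)|\leq C(1+\kappa)^{-4}$, then
\[
\lim_{K\to\infty}K^{-3}\sum_jG(k_j/K)|c_j|^2=\frac2\pi\int_0^\infty G\big(\sqrt{|\xi|^2+\eta^2}\big)\eta^2d\eta=:\int G\,d\mathfrak m .
\]
\end{lemma}

{\em Proof:} Let $\mathfrak m_K=K^{-3}\sum_j|c_j|^2\delta_{k_j/K}$. By (\ref{cluster}), for $L\geq1$ and large $K$,
\[
\mathfrak m_K([0,L])\leq CL^3,\qquad\int_{\kappa>L}\kappa^{-4}d\mathfrak m_K\leq C/L .
\]
Thus every sequence $K\to\infty$ has a subsequence along which $\mathfrak m_K$ converges on all admissible $G$. By (\ref{parseval}) and Lemma \ref{layer lemma}, for every $\sigma>0$,
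\[
\int\frac{d\mathfrak m_K(\kappa)}{(\kappa^2+\sigma)^2}=K\|u\|^2\to\frac1{2\zeta}=\frac2\pi\int_0^\infty\frac{\eta^2d\eta}{(\eta^2+\zeta^2)^2}=\int\frac{d\mathfrak m(\kappa)}{(\kappa^2+\sigma)^2}.
\]
By the uniqueness theorem, every limit equals $\mathfrak m$.
\hfill$\Box$

\medskip
Finally, most packets do not see square summable errors.

\begin{lemma}\label{errors}
Let $n\geq2$ and $\sum_j\|e_j\|_\p^2<\infty$. There is a sequence $K\to\infty$ along which
\begin{equation}\label{small errors}
K\sum_j|\la f_K,e_j\ra_\p|^2\to0
\end{equation}
for almost every $(x_0,\xi)\in T\p\Omega$.
\end{lemma}

{\em Proof:} For $e\in L^2(\p\Omega)$ and $\delta>0$, put
\[
J_K(e)=K^{n-1}\int_{\p\Omega}\int_{|\xi|\geq\delta}|\la f_K,e\ra_\p|^2d\xi\,dS(x_0).
\]
In the coordinates $X$ from the proof of Lemma \ref{match},
\[
\la f_K,e\ra_\p=\int e^{iK\xi\cdot X}F(X)dX,\qquad
F=K^{(n-1)/4}p\big(\sqrt K(x-x_0)\big)\overline{e(x)}\,\frac{dS}{dX}.
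\]
Plancherel's theorem and integration in $x_0$ give $J_K(e)\leq C\|e\|_\p^2$ for large $K$. If $e$ is smooth, then $\|\nabla F\|^2_{L^2}=O(K)$ uniformly in $x_0$, and Plancherel's theorem gives $J_K(e)=O(K^{-1})$. By density, $J_K(e)\to0$ for every $e$. By dominated convergence, $\sum_jJ_K(e_j)\to0$.

Since $n-1\geq1$, the left side of (\ref{small errors}) tends to zero in $L^1(\{|\xi|\geq\delta\})$ for every $\delta>0$. A diagonal subsequence converges almost everywhere.
\hfill$\Box$

\section{Inverse problem}

We now compare two operators $H_i=-\Delta+q_i$, $i=1,2$, with the Dirichlet condition. Let $(\varphi_j)$ and $(\tilde\varphi_j)$ be orthonormal bases of their eigenfunctions, with eigenvalues $\lambda_j$, $\mu_j$ and traces $\psi_j$, $\tilde\psi_j$. We assume that the bases are numbered so that
\begin{equation}\label{order}
\sup_j|\mu_j-\lambda_j|<\infty.
\end{equation}
By the min--max principle, {\em this is automatic for the usual numbering}, in which the eigenvalues are non-decreasing.

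\begin{theorem}\label{main}
Let $n\geq2$, and let $q_1,q_2\in L^\infty(\Omega)$ be real. If
\begin{equation}\label{hyp}
\sum_j\|\tilde\psi_j-\psi_j\|_\p^2<\infty,
\end{equation}
then $q_2-q_1$ is constant almost everywhere.
\end{theorem}

The proof occupies Sections \ref{sec bases}--\ref{sec end}. We first compare the two bases in narrow spectral windows. We then compute the eigenvalue shifts with beams and with boundary layers, and finally combine the two computations.

Adding the same constant to both potentials, we may assume that $q_1,q_2\geq1$. We use the notations of Chapter 1 with $V=q_1$, and set
\[
q=q_2-q_1,\qquad b_j=\mu_j-\lambda_j,\qquad e_j=\tilde\psi_j-\psi_j .
\]

\subsection{Comparison of the eigenbases}\label{sec bases}

Define bounded operators on $L^2(\Omega)$ by
\[
U\varphi_j=\tilde\varphi_j,\qquad W=U-{\rm Id},\qquad B\varphi_j=b_j\varphi_j,\qquad R\varphi_j=e_j .
\]
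The operator $U$ is unitary, and $B$ is self-adjoint and commutes with every $\Pi_I$. The operator $R$ takes values in $L^2(\p\Omega)$. By (\ref{hyp}) it is Hilbert--Schmidt, and $\|R\Pi_I\|\to0$ as $\inf I\to\infty$.

Let $u$ be a finite linear combination of the $\varphi_j$. Then $Wu\in\D$ and $H_2Uu=U(H_1+B)u$. Therefore
\begin{equation}\label{intertwine}
(H_2-k^2)Wu=W(H_1-k^2)u+UBu-qu,\qquad\p_\nu Wu=Ru .
\end{equation}

\begin{lemma}\label{compare}
There are $\e_0\in(0,1]$ and $C>0$ with the following property. If $I=[k,k+\e)$ with $k\geq1$ and $\e\leq\e_0$, then for all $v\in H^2(\Omega)$,
\[
\|\Pi_I(B-q)v\|\leq C\Big(\e+\frac1k\Big)\|v\|+\frac Ck\|(\Delta+k^2)v\|+\|R\Pi_I\|\,\|v\|_\p .
\]
\end{lemma}

{\em Proof:} Let $u=\Pi_Iu$ and $\|u\|=1$. By (\ref{intertwine}) and (\ref{window}),
\[
\|(\Delta+k^2)Wu\|+\|\p_\nu Wu\|_\p\leq C+3k\e\|W\Pi_I\|.
\]
Applying (\ref{lower}) to $Wu$ and taking the supremum over $u$, we get
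\[
k\|W\Pi_I\|\leq C+C\e k\|W\Pi_I\|.
\]
For small $\e_0$ the last term is absorbed, and so
\begin{equation}\label{W small}
\|W\Pi_I\|\leq C/k .
\end{equation}
Next we pair (\ref{intertwine}) with $v$. Green's formula and $UB=B+WB$ give
\begin{multline*}
\la(B-q)u,v\ra=\la Wu,(-\Delta-k^2+q_2)v\ra-\la Ru,v\ra_\p\\
-\la W(H_1-k^2)u,v\ra-\la WBu,v\ra .
\end{multline*}
The functions $u$, $(H_1-k^2)u$ and $Bu$ all lie in the range of $\Pi_I$. The claim follows from (\ref{W small}) and (\ref{window}), since $B-q$ is self-adjoint.
\hfill$\Box$

\subsection{Eigenvalue shifts along chords}

Fix a bounded Borel representative of $q$ and extend it by zero to $\R^n$.

\begin{definition}
A chord $(x_0,\omega)$ is {\em regular} if
\[
\lim_{r\to0}r^{1-n}\int_{y\in\omega^\perp,\,|y|<r}\int_\R|q(x_0+y+t\omega)-q(x_0+t\omega)|^2dt\,dy=0.
\]
The {\em mean} of $q$ over a chord is
\[
\beta=\frac1\ell\int_0^\ell q(x_0+t\omega)\,dt.
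\]
\end{definition}

For each $\omega$, the Lebesgue differentiation theorem applies to the bounded $L^2(\R)$-valued function $y\mapsto q(y+\cdot\,\omega)$ on $\omega^\perp$. The projection $\p\Omega\to\omega^\perp$ is a local diffeomorphism where $\omega\cdot\nu\neq0$. Hence almost every chord is regular.

We write $\beta(x_0,\xi,\eta)$ for the mean over the chord (\ref{direction}). It is a bounded measurable function, defined almost everywhere, and
\begin{equation}\label{homog}
\beta(x_0,\tau\xi,\tau\eta)=\beta(x_0,\xi,\eta),\qquad\tau>0.
\end{equation}

\begin{proposition}\label{on chords}
Assume that $(x_0,\xi,\eta)$ defines a regular chord with mean $\beta$, and let $c_j=\la f_K,\psi_j\ra_\p$. Then
\[
\lim_{K\to\infty}K^{-2}\sum_{\kappa K\leq k_j<\kappa K+1}|b_j-\beta|^2|c_j|^2=0 .
\]
\end{proposition}

{\em Proof:} Let $\e=1/N\leq\e_0$ with $N$ an integer, and let $s\in\{0,\e,\dots,1-\e\}$. Let $v$ be the beam of Lemma \ref{match}, with $k=\kappa K+s$, and let $I=[k,k+\e)$. Below, $C$ is independent of $\e$ and $s$, and $o(1)$ refers to $K\to\infty$.

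Put $g(t)=q(x_0+t\omega)$ for $0<t<\ell$, and $g=0$ otherwise. We have
\[
|v|^2\leq CK^{(n-1)/2}(1+\sqrt K|y|)^{-n}.
\]
Consequently, the part of $\|(q-g)v\|^2$ coming from $|y|>L/\sqrt K$ is at most $C/L$. The remaining part tends to zero for each fixed $L$, because the chord is regular. Thus $qv=gv+o(1)$ in $L^2(\Omega)$. Also $v=1_{(0,\ell)}(t)\,v+o(1)$, since $t_0(y)$ and $t_1(y)-\ell$ are $O(|y|)$. Lemma \ref{transport} now gives
\[
\|\Pi_I(qv)-\ell\beta A\|+\|\Pi_Iv-\ell A\|\leq C\e+o(1).
\]
On the other hand, Lemma \ref{compare} and (\ref{beam bounds}) give
\[
\|B\Pi_Iv-\Pi_I(qv)\|\leq C\e+o(1).
\]
Hence $\|(B-\beta)A\|\leq C\e+o(1)$. By Lemma \ref{match} and (\ref{window}), we have $A=(2ik)^{-1}T_If_K+o(1)$. Therefore
\[
\limsup_{K\to\infty}K^{-2}\sum_{k_j\in I}|b_j-\beta|^2|c_j|^2\leq C\e^2.
\]
Summing over the $1/\e$ values of $s$, we bound the upper limit in the statement by $C\e$. As $\e$ can be arbitrarily small, the claim follows.
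\hfill$\Box$

\medskip
Call $(x_0,\xi)$ {\em admissible} if $(x_0,\xi,\eta)$ defines a regular chord for almost every $\eta>0$. By Fubini's theorem, almost every $(x_0,\xi)$ is admissible.

\begin{corollary}\label{first}
Let $(x_0,\xi)$ be admissible, $\sigma>0$ and $\zeta=\sqrt{|\xi|^2+\sigma}$. Then
\[
\lim_{K\to\infty}K\sum_j\frac{b_j|c_j|^2}{(\lambda_j+\sigma K^2)^2}=\frac2\pi\int_0^\infty\frac{\beta(x_0,\xi,\eta)\,\eta^2}{(\eta^2+\zeta^2)^2}\,d\eta .
\]
\end{corollary}

{\em Proof:} We regard $\beta$ as a function of $\kappa>|\xi|$ and put
\[
\rho_K(\kappa)=K^{-2}\!\!\sum_{\kappa K\leq k_j<\kappa K+1}\!\!|c_j|^2,\qquad
\rho^b_K(\kappa)=K^{-2}\!\!\sum_{\kappa K\leq k_j<\kappa K+1}\!\!b_j|c_j|^2 .
\]
By (\ref{cluster}), both functions are bounded by $C(1+\kappa)^2$. By Proposition \ref{on chords} and the Cauchy--Schwarz inequality, $\rho_K^b-\beta\rho_K\to0$ for almost every $\kappa>|\xi|$.

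Let $G$ be continuous with compact support in $(|\xi|,\infty)$. By its uniform continuity,
\[
\int G\rho^b_K\,d\kappa=K^{-3}\sum_jG(k_j/K)\,b_j|c_j|^2+o(1).
\]
The same computation without $b_j$ and Lemma \ref{weyl} show that $\int G\rho_Kd\kappa\to\int G\,d\mathfrak m$. Since the $\rho_K$ are locally uniformly bounded and $\mathfrak m$ has a locally bounded density on $(|\xi|,\infty)$, we may replace $G$ here by $G\beta$. By dominated convergence,
\begin{equation}\label{weighted}
K^{-3}\sum_jG(k_j/K)\,b_j|c_j|^2\to\int G\beta\,d\mathfrak m .
\end{equation}

Finally, let $G(\kappa)=(\kappa^2+\sigma)^{-2}$. Let $\theta$ be continuous with compact support in $(|\xi|,\infty)$ and $0\leq\theta\leq1$. Then (\ref{weighted}) holds for $\theta G$. By Lemma \ref{weyl}, the contributions of $(1-\theta)G$ to the two sides are asymptotically bounded by $C\int(1-\theta)G\,d\mathfrak m$. This can be made arbitrarily small, because $\mathfrak m([0,|\xi|])=0$. Hence (\ref{weighted}) holds for $G$, which is the claim.
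\hfill$\Box$

\subsection{Eigenvalue shifts in the boundary layer}

We now compute the same sum in a second way. For $f\in C^\infty(\p\Omega)$ and $z\leq0$, let
\[
\E_i(z)=\min\Big\{\int_\Omega\big(|\nabla u|^2+(q_i-z)|u|^2\big)dx:\ u\in H^1(\Omega),\ u|_{\p\Omega}=f\Big\}.
\]
The minimizer $u_i=u_i(z)$ solves $(-\Delta+q_i-z)u_i=0$. Using each minimizer as a competitor in the other problem, we find that
\begin{equation}\label{sandwich}
\int_\Omega q|u_2|^2dx\leq\E_2(z)-\E_1(z)\leq\int_\Omega q|u_1|^2dx .
\end{equation}

\begin{lemma}\label{energy}
Let $c_j=\la f,\psi_j\ra_\p$. With $C$ independent of $f$ and $z\leq0$,
\[
\Big|\E_2(z)-\E_1(z)-\sum_j\frac{b_j|c_j|^2}{(\lambda_j-z)(\mu_j-z)}\Big|
\leq C(\|u_1\|+\|u_2\|)\Big(\sum_j|\la f,e_j\ra_\p|^2\Big)^{1/2}.
\]
\end{lemma}

{\em Proof:} Put $\tilde c_j=\la f,\tilde\psi_j\ra_\p$ and
\[
S(z)=\sum_j\Big(\frac{|c_j|^2}{\lambda_j-z}-\frac{|\tilde c_j|^2}{\mu_j-z}\Big)
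=\sum_j\frac{b_j|c_j|^2}{(\lambda_j-z)(\mu_j-z)}+\sum_j\frac{|c_j|^2-|\tilde c_j|^2}{\mu_j-z}.
\]
We have $\lambda_j-z\leq C(\mu_j-z)$. By (\ref{parseval}), the first sum on the right converges absolutely and is bounded by $C\|u_1\|^2$. By (\ref{parseval}) for both operators and the Cauchy--Schwarz inequality, the second sum converges absolutely and is bounded by the right side of the claim. It remains to show that $S=\E_2-\E_1$.

Comparison of minimizers, as in (\ref{sandwich}), gives $\E_i'(z)=-\|u_i(z)\|^2$. Integrating (\ref{parseval}) term by term over a bounded interval, we see that $\E_2-\E_1-S$ is independent of $z$. As $z\to-\infty$, (\ref{parseval}) shows that $\|u_i(z)\|\to0$. Hence $S(z)\to0$, and $\E_2(z)-\E_1(z)\to0$ by (\ref{sandwich}).
\hfill$\Box$

\begin{proposition}\label{independent}
There is a bounded measurable function $\gamma$ on $\p\Omega$ such that the mean of $q$ over almost every chord $(x_0,\omega)$ equals $\gamma(x_0)$.
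\end{proposition}

{\em Proof:} Let $K$ run through the sequence of Lemma \ref{errors}. Let $(x_0,\xi)$ be admissible and satisfy (\ref{small errors}). For $\zeta>|\xi|$, we apply Lemma \ref{energy} with
\[
f=f_K,\qquad z=-\sigma K^2,\qquad\sigma=\zeta^2-|\xi|^2.
\]
By Lemma \ref{layer lemma}, applied to both potentials, $\|u_i\|=O(K^{-1/2})$ and $\|u_i-\hat u\|=O(K^{-1})$. Thus (\ref{sandwich}) gives
\[
K\big(\E_2(z)-\E_1(z)\big)=K\int_\Omega q|\hat u|^2dx+o(1).
\]
By (\ref{small errors}), the error in Lemma \ref{energy} is $o(K^{-1})$. Moreover, $(\mu_j-z)/(\lambda_j-z)=1+O(K^{-2})$ uniformly in $j$. Corollary \ref{first} therefore implies that
\begin{equation}\label{key}
\frac2\pi\int_0^\infty\frac{\beta(x_0,\xi,\eta)\,\eta^2}{(\eta^2+\zeta^2)^2}\,d\eta=\lim_{K\to\infty}K\int_\Omega q|\hat u|^2dx,\qquad\zeta>|\xi| .
\end{equation}

For fixed $x_0$ and $\zeta$, the expression under the limit does not depend on $\xi$. If (\ref{key}) holds for two vectors $\xi$ and $\xi'$, the uniqueness theorem for the Stieltjes transform gives
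\[
\beta(x_0,\xi,\eta)=\beta(x_0,\xi',\eta)\qquad\hbox{for almost every }\eta.
\]
Hence, for almost every $x_0$, there is a bounded function $F$ such that $\beta(x_0,\xi,\eta)=F(\eta)$ for almost every $(\xi,\eta)$. By (\ref{homog}), for each $\tau>0$ we have $F(\tau\eta)=F(\eta)$ almost everywhere. So $F$ is almost everywhere equal to a constant, which we call $\gamma(x_0)$. It is the average of $\beta$ over the inward directions at $x_0$, and is thus measurable in $x_0$.
\hfill$\Box$

\subsection{Determination of the potential}\label{sec end}

{\em Proof of Theorem \ref{main}:} Reversing a chord does not change the mean of $q$. By Proposition \ref{independent}, $\gamma(x_0)=\gamma(x_1)$ for almost every pair of endpoints of a chord.

These pairs form an open subset of $\p\Omega\times\p\Omega$, so each pair has a product neighbourhood $O_0\times O_1$ in this set. By Fubini's theorem, $\gamma$ is almost everywhere equal to a single constant on $O_0\cup O_1$. Every boundary point is an endpoint of a chord. After a change on a null set, $\gamma$ is therefore locally constant and takes equal values at the endpoints of every chord.

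Let $c$ be a value of $\gamma$, and let $\Sigma_1=\{\gamma=c\}$ and $\Sigma_2=\p\Omega\setminus\Sigma_1$. Both sets are compact. Suppose that $\Sigma_2\neq\emptyset$. As $\Omega$ is connected, some point $x\in\Omega$ is equidistant from $\Sigma_1$ and $\Sigma_2$. The largest ball in $\Omega$ centred at $x$ is then tangent to $\p\Omega$ at points $x_0\in\Sigma_1$ and $x_1\in\Sigma_2$. The segment joining them is a chord, which is impossible. Hence $\gamma\equiv c$.

It follows that $q-c$ has zero integral over almost every chord. For each direction, almost every line is transversal to $\p\Omega$ by Sard's theorem, and such a line meets $\Omega$ in finitely many chords. Thus, for almost every $\omega$, the function $(q-c)1_\Omega$ has zero integral over almost every line with direction $\omega$. Its Fourier transform is continuous and vanishes on $\omega^\perp$ for these $\omega$. Since $n\geq2$, it vanishes identically, and $q=c$ almost everywhere.
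\hfill$\Box$

\medskip
In particular, the traces determine all differences of eigenvalues. Together with any one eigenvalue, or with $\int_\Omega V dx$, they determine $V$ completely.

\subsection{Unordered data and sharpness}

Let $V$ be Lipschitz on $\overline\Omega$. We take $w=\varphi_j$, $k^2=\lambda_j$ and $r=V\varphi_j$ in (\ref{grad}) and (\ref{virial}), and integrate by parts. This gives
\begin{equation}\label{trace norm}
\int_{\p\Omega}(x\cdot\nu)|\psi_j|^2dS=2\lambda_j-\int_\Omega(2V+x\cdot\nabla V)|\varphi_j|^2dx=2\lambda_j+O(1).
\end{equation}

\begin{corollary}\label{unordered}
Let $n\geq2$, and let $q_1,q_2$ be real and Lipschitz on $\overline\Omega$. Let the two eigenbases be numbered arbitrarily. If $\psi_j=\tilde\psi_j$ for all but finitely many $j$, then $q_2-q_1$ is constant.
\end{corollary}

{\em Proof:} Formula (\ref{trace norm}) implies (\ref{order}), so Theorem \ref{main} applies.
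\hfill$\Box$

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $n=1$ and $\Omega=(0,1)$. Any two real Lipschitz potentials have eigenbases that satisfy (\ref{order}) and (\ref{hyp}).
\item Let $n=2$, and let $\Omega$ be the unit disc. Any two real radial Lipschitz potentials have eigenbases that satisfy (\ref{order}) and $\sum_j\|\tilde\psi_j-\psi_j\|_\p^r<\infty$ for every $r>2$.
\end{enumerate}
\end{proposition}

{\em Proof:} {\em 1.} Use the increasing order, so that $\lambda_j=\pi^2j^2+O(1)$. Formula (\ref{trace norm}), with the origin placed at either endpoint, shows that $|\varphi_j'(0)|$ and $|\varphi_j'(1)|$ are both equal to $\sqrt2\,\pi j+O(1/j)$. Choose $\varphi_j$ real with $\varphi_j'(0)>0$. By Sturm's oscillation theorem, $\varphi'_j(1)$ has the sign $(-1)^j$. The same holds for $\tilde\varphi_j$, and hence $\|\tilde\psi_j-\psi_j\|_\p=O(1/j)$.

{\em 2.} Separate variables, and pair the eigenfunctions that have the same angular factor $e^{il\theta}$ and the same radial index. The min--max principle in each angular sector gives (\ref{order}). The signs can be chosen so that $\psi_j$ and $\tilde\psi_j$ are positive multiples of the same function $e^{il\theta}$. By (\ref{trace norm}), both $\|\psi_j\|_\p^2$ and $\|\tilde\psi_j\|_\p^2$ equal $2\lambda_j+O(1)$. Number the pairs so that the $\lambda_j$ are non-decreasing. Weyl's law then gives
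\[
\|\tilde\psi_j-\psi_j\|_\p=\big|\,\|\tilde\psi_j\|_\p-\|\psi_j\|_\p\big|=O(\lambda_j^{-1/2})=O(j^{-1/2}).
\]
\hfill$\Box$

\subsection{Outlook}

We mention two questions that our argument leaves open.

1. The traces on the whole boundary are used in (\ref{W small}), and again when the means over all chords are compared. With the eigenvalues, data on an open part of the boundary suffice \cite{KK}. We do not know whether this remains true without them.

2. One may ask whether the traces alone determine an unknown Riemannian manifold, as the full boundary spectral data do \cite{BK}. Our proof uses the boundedness of the shifts, which need not hold for different metrics. It also ends with the inversion of a ray transform, whereas the boundary control method needs no assumption on geodesics.

\subsection*{Appendix: The boundary layer}

We prove Lemma \ref{layer lemma}. In the collar, write $\hat u=\alpha e^{K\Phi}$ with
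\[
\alpha=K^{(n-1)/4}p\big(\sqrt K(\pi(x)-x_0)\big)\chi_0(d),\qquad\Phi=i\xi\cdot(\pi(x)-x_0)-\zeta d .
\]
Then
\[
(-\Delta+\sigma K^2)\hat u=e^{K\Phi}\big[K^2(\sigma-\nabla\Phi\cdot\nabla\Phi)\alpha-2K\nabla\Phi\cdot\nabla\alpha-K\alpha\Delta\Phi-\Delta\alpha\big].
\]
As $\pi$ is constant along normal segments, $\nabla(\xi\cdot\pi)$ is orthogonal to $\nabla d$. At $x_0$ it equals $\xi$. Since $\zeta^2=\sigma+|\xi|^2$, on the support of $\alpha$ we have
\[
\sigma-\nabla\Phi\cdot\nabla\Phi=|\nabla(\xi\cdot\pi)|^2-|\xi|^2=O(K^{-1/2}+d).
\]
The derivatives of $\alpha$ of order $l$ are $O(K^{(n-1)/4+l/2})$. The support of $\alpha$ projects onto a subset of $\p\Omega$ of area $O(K^{-(n-1)/2})$. Finally,
\[
\int_0^\infty(1+K^2d^2)e^{-2K\zeta d}\,{\rm d}d=O(K^{-1}).
\]
These bounds give $\|(-\Delta+V+\sigma K^2)\hat u\|=O(K)$. The difference $u-\hat u$ belongs to $\D$, and $\|(H+\sigma K^2)^{-1}\|\leq(\sigma K^2)^{-1}$. Hence $\|u-\hat u\|=O(K^{-1})$.

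In the coordinates $(\pi,d)$, the volume element is $(1+O(d))$ times the product measure. Therefore
\[
K\|\hat u\|^2=\frac{\|f_K\|_\p^2}{2\zeta}+O(K^{-1})\to\frac1{2\zeta}.
\]
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BH} Barnett, A., Hassell, A. Boundary quasi-orthogonality and sharp inclusion bounds for large Dirichlet eigenvalues. {\it SIAM J. Numer. Anal.} {\bf 49} (2011), 1046--1063.

\bibitem{Be} Belishev, M. An approach to multidimensional inverse problems for the wave equation. {\it Dokl. Akad. Nauk SSSR} {\bf 297} (1987), 524--527.

\bibitem{BK} Belishev, M., Kurylev, Y. To the reconstruction of a Riemannian manifold via its spectral data (BC-method). {\it Comm. Partial Differential Equations} {\bf 17} (1992), 767--804.

\bibitem{BCDKS} Bellassoued, M., Choulli, M., Dos Santos Ferreira, D., Kian, Y., Stefanov, P. A Borg--Levinson theorem for magnetic Schr\"odinger operators on a Riemannian manifold. {\it Ann. Inst. Fourier} {\bf 71} (2021), 2471--2517.

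\bibitem{Bo} Borg, G. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe. {\it Acta Math.} {\bf 78} (1946), 1--96.

\bibitem{Br} Brown, R. Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result. {\it J. Inverse Ill-Posed Probl.} {\bf 9} (2001), 567--574.

\bibitem{CS} Choulli, M., Stefanov, P. Stability for the multi-dimensional Borg--Levinson theorem with partial spectral data. {\it Comm. Partial Differential Equations} {\bf 38} (2013), 455--476.

\bibitem{HM} Hald, O., McLaughlin, J. Inverse nodal problems: finding the potential from nodal lines. {\it Mem. Amer. Math. Soc.} {\bf 119} (1996), no. 572.

\bibitem{Is} Isozaki, H. Some remarks on the multi-dimensional Borg--Levinson theorem. {\it J. Math. Kyoto Univ.} {\bf 31} (1991), 743--753.

\bibitem{KK} Katchalov, A., Kurylev, Y. Multidimensional inverse problem with incomplete boundary spectral data. {\it Comm. Partial Differential Equations} {\bf 23} (1998), 55--95.

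\bibitem{KKS} Kavian, O., Kian, Y., Soccorsi, E. Uniqueness and stability results for an inverse spectral problem in a periodic waveguide. {\it J. Math. Pures Appl.} {\bf 104} (2015), 1160--1189.

\bibitem{KMO} Kian, Y., Morancey, M., Oksanen, L. Application of the boundary control method to partial data Borg--Levinson inverse spectral problem. arXiv:1703.08832.

\bibitem{KV} Kohn, R., Vogelius, M. Determining conductivity by boundary measurements. {\it Comm. Pure Appl. Math.} {\bf 37} (1984), 289--298.

\bibitem{KLW} Kurylev, Y., Lassas, M., Weder, R. Multidimensional Borg--Levinson theorem. {\it Inverse Problems} {\bf 21} (2005), 1685--1696.

\bibitem{Le} Levinson, N. The inverse Sturm--Liouville problem. {\it Mat. Tidsskr. B} (1949), 25--30.

\bibitem{NSU} Nachman, A., Sylvester, J., Uhlmann, G. An $n$-dimensional Borg--Levinson theorem. {\it Comm. Math. Phys.} {\bf 115} (1988), 595--605.

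\bibitem{No} Novikov, R. Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$. {\it Funct. Anal. Appl.} {\bf 22} (1988), 263--272.

\bibitem{Ra} Ralston, J. Gaussian beams and the propagation of singularities. {\it Studies in Partial Differential Equations}, MAA Stud. Math. {\bf 23} (1982), 206--248.

\bibitem{Re} Rellich, F. Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral. {\it Math. Z.} {\bf 46} (1940), 635--636.

\bibitem{Xu} Xu, X. Upper and lower bounds for normal derivatives of spectral clusters of Dirichlet Laplacian. {\it J. Math. Anal. Appl.} {\bf 387} (2012), 374--383.

\end{thebibliography}

\end{document}
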